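\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\geh}{\mathfrak{g}}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{PBW Bases and Quantized Algebra of Functions:\\
A Rank One Proof of the Kuniba--Okado--Yamada Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Kuniba, Okado and Yamada identifies the transition matrix between two PBW bases of $U_q^+(\geh)$ with the intertwiner between two Soibelman modules over the quantized algebra of functions $A_q(\geh)$. We give a short proof for every finite-dimensional simple Lie algebra $\geh$. The matrix elements leaving the vacuum of a Soibelman module, regarded as operators on $U_q(\geh)$-modules, are the PBW monomials up to invertible factors. This follows from the $q$-binomial theorem in rank one, and it turns the intertwining relation on the vacuum into the PBW expansion.

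\medskip\noindent
\emph{Key words:} quantized enveloping algebra; PBW bases; quantized algebra of functions; quantum Weyl group

\noindent
\emph{Mathematics Subject Classification:} 17B37; 20G42; 81R50
\end{abstract}

\section{Introduction}

Fix a finite-dimensional simple Lie algebra $\geh$. A reduced word $\bi=(i_1,\dots,i_l)$ of the longest element $w_0$ of its Weyl group gives rise to two bases, both labeled by $A\in(\Z_{\ge0})^l$. One is the Poincar\'e--Birkhoff--Witt (PBW) basis $\{E^A_\bi\}$ of $U_q^+(\geh)$. The other is the basis $\{\ket A\}$ of a tensor product $\F_\bi$ of Fock spaces, on which the quantized algebra of functions $A_q(\geh)$ acts by Soibelman's representation $\pi_\bi$ \cite{So1,VS}. A second reduced word $\bj$ determines a transition matrix $\gamma$ and a vacuum-preserving intertwiner $\Phi:\F_\bj\to\F_\bi$:
\[
E^A_\bi=\sum_B\gamma^A_BE^B_\bj,\qquad \Phi\ket B=\sum_A\Phi^A_B\ket A .
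\]
Kuniba, Okado and Yamada \cite[Theorem~5]{KOY} proved that
\begin{equation}\label{main}
\gamma=\Phi .
\end{equation}
The case $\geh=A_2$ goes back to Sergeev \cite{Se}. The result matters for three-dimensional integrability, because $\Phi$ yields solutions of the tetrahedron equation for $A_2$ \cite{KV} and of the 3D reflection equation for $C_2$ \cite{KO}.

In this paper we derive \eqref{main} from one formula. Let $\varphi_{v,u}\in A_q(\geh)$ be a matrix coefficient of a $U_q(\geh)$-module. Then
\begin{equation}\label{intro:key}
\pi_\bi(\varphi_{v,u})\ket0=\sum_A\big\langle v,\;G^{-1}\omega(E^A_\bi)\,S_\bi\,G\,u\big\rangle\,\ket A .
\end{equation}
Here $\omega$ is the Chevalley involution, $S_\bi$ is a product of Lusztig's braid operators, and $G$ is a diagonal operator independent of $\bi$ and $A$. Both sides factorize along the word $\bi$, so only a word of one letter has to be checked. Inserting \eqref{intro:key} into $\pi_\bi(g)\ket0=\Phi\,\pi_\bj(g)\ket0$ gives \eqref{main}.

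Let us compare this with the earlier proofs. The one in \cite{KOY} works in a localization of $A_q(\geh)$ and computes the cases $A_2$, $C_2$, $G_2$ separately. Saito \cite{Sa} gave a uniform proof using a localization, the representation theory of the $q$-boson algebra and the Drinfeld pairing. Tanisaki \cite{Ta} realized $\F_\bi$ as an induced module, again by means of a localization and the Drinfeld pairing, and extended the theorem to all Weyl group elements. Oya \cite{Oy} obtained it by a direct calculation with global bases.

The last two works are the closest to ours. Braid operators serve to compare $\F_\bi$ with $U_q^+(\geh)$ in \cite{Ta}, and the action on $\F_\bi$ is described through PBW-type elements in \cite{Oy}. The term $A=0$ of \eqref{intro:key} is the classical description of the quantum Weyl group by vacuum expectation values; see \cite{LS,So2,VS}. Our observation is that the formula for all $A$, $u$ and $v$ is elementary and suffices by itself. The proof needs no localization, $R$-matrix, Drinfeld pairing, $q$-boson algebra, global basis or rank two computation. Beyond what is needed to define $\gamma$ and $\Phi$, it quotes only the three textbook facts (U1)--(U3) of Section~\ref{ss:mod}.

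Sections~\ref{s:U} and~\ref{s:A} fix the conventions for $U_q(\geh)$ and $A_q(\geh)$, which are those of \cite{KOY}. Section~\ref{s:main} contains the entire proof. Section~\ref{s:disc} draws further consequences of \eqref{intro:key}, among them the existence of $\Phi$.

\section{Quantized enveloping algebra $U_q(\geh)$}\label{s:U}

\subsection{Definition}

We write $P$ for the weight lattice, $\alpha_i$ and $h_i$ $(i\in I)$ for the simple roots and coroots, and $s_i$ for the simple reflections. The invariant form satisfies $(\alpha,\alpha)=2$ for short roots. Put
\[
a_{ij}=\pair{h_i,\alpha_j},\qquad q_i=q^{(\alpha_i,\alpha_i)/2},\qquad
[m]_i=\frac{q_i^m-q_i^{-m}}{q_i-q_i^{-1}},\qquad
\qbin rm_i=\frac{[r]_i!}{[m]_i!\,[r-m]_i!},
\]
where $[m]_i!=[1]_i\cdots[m]_i$. The ground field is $\Q(q)$; one may replace it by $\mathbb C(q)$ throughout.

The algebra $U_q(\geh)$ has generators $e_i$, $f_i$ and commuting invertible generators $k_i$. They obey the $q$-Serre relations and
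\[
k_ie_jk_i^{-1}=q_i^{a_{ij}}e_j,\qquad k_if_jk_i^{-1}=q_i^{-a_{ij}}f_j,\qquad
[e_i,f_j]=\delta_{ij}\frac{k_i-k_i^{-1}}{q_i-q_i^{-1}} .
\]
The coproduct is
\[
\Delta(k_i)=k_i\ot k_i,\qquad\Delta(e_i)=e_i\ot1+k_i\ot e_i,\qquad
\Delta(f_i)=f_i\ot k_i^{-1}+1\ot f_i .
\]
Set $e_i^{(m)}=e_i^m/[m]_i!$ and $f_i^{(m)}=f_i^m/[m]_i!$. The $e_i$ generate the subalgebra $U_q^+(\geh)$. For fixed $i$, the elements $e_i,f_i,k_i^{\pm1}$ generate a Hopf subalgebra $U_i\simeq U_{q_i}(sl_2)$. Let $\omega$ be the algebra involution with $\omega(e_i)=f_i$ and $\omega(k_i)=k_i^{-1}$.

\subsection{PBW basis}

Let $T_i$ be the automorphism $T'_{i,1}$ of \cite[37.1.3]{L}, so that
\[
T_i(e_i)=-k_if_i,\qquad
T_i(e_j)=\sum_{r=0}^{-a_{ij}}(-1)^rq_i^r\,e_i^{(r)}e_je_i^{(-a_{ij}-r)}\quad(j\ne i).
\]
For a reduced word $\bi=(i_1,\dots,i_l)$ of $w_0$ and $A=(a_1,\dots,a_l)\in(\Z_{\ge0})^l$, put
\begin{equation}\label{pbw}
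E^A_\bi=e_{i_1}^{(a_1)}\cdot T_{i_1}\big(e_{i_2}^{(a_2)}\big)\cdots
T_{i_1}\cdots T_{i_{l-1}}\big(e_{i_l}^{(a_l)}\big).
\end{equation}
These elements form the PBW basis of $U_q^+(\geh)$ \cite[40.2]{L}. The weight of $E^A_\bi$ is $\sum_ra_r\beta_r$, where the $\beta_r=s_{i_1}\cdots s_{i_{r-1}}(\alpha_{i_r})$ are the positive roots. Thus each weight occurs for finitely many $A$, and the weight $0$ only for $E^0_\bi=1$.

\subsection{Modules}\label{ss:mod}

By a \emph{module} we mean a finite-dimensional $U_q(\geh)$-module $M=\bigoplus_{\mu\in P}M_\mu$ with $k_i=q_i^{\pair{h_i,\mu}}$ on $M_\mu$. We use the following standard facts.

\begin{itemize}
\item[(U1)] For each $i$, a module is a direct sum of \emph{$i$-strings}. An $i$-string is a $U_i$-submodule with a basis $u_s=f_i^{(s)}u_0$ $(0\le s\le n)$, where $u_0\in M_\lambda$, $e_iu_0=0$, $n=\pair{h_i,\lambda}$ and $f_iu_n=0$. The action of $U_i$ in this basis depends only on $n$. See \cite[Chapters~2 and~5]{J}.

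\item[(U2)] Every module carries an invertible operator $S_i$ which acts on the $i$-strings by
\begin{equation}\label{Sstring}
S_iu_s=(-q_i)^{n-s}q_i^{s(n-s)}u_{n-s}.
\end{equation}
It maps $M_\mu$ onto $M_{s_i\mu}$ and satisfies
\begin{equation}\label{Sconj}
S_i\,\omega(x)=\omega(T_i(x))\,S_i\qquad(x\in U_q(\geh)).
\end{equation}
This is Lusztig's operator $T''_{i,1}$; see \cite[5.2.2, 37.1.2, 37.2.4]{L} or \cite[Chapter~8]{J}. Conjugation by these operators is how the braid automorphisms are constructed there.

\item[(U3)] An element of $U_q(\geh)$ acting as zero on every module is zero \cite[Proposition~5.11]{J}.
\end{itemize}

We write $S_\bi=S_{i_1}\cdots S_{i_l}$. Let $G$ be the operator acting on $M_\mu$ by the scalar $q^{\lfloor(\mu,\mu)/2\rfloor}$; the integer part only avoids fractional powers of $q$. On an $i$-string we have $(\lambda-s\alpha_i,\lambda-s\alpha_i)=(\lambda,\lambda)-s(n-s)(\alpha_i,\alpha_i)$, and therefore
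\begin{equation}\label{Gstring}
Gu_s=c\,q_i^{-s(n-s)}u_s
\end{equation}
with $c\ne0$ independent of $s$.

\section{Quantized algebra of functions $A_q(\geh)$}\label{s:A}

\subsection{Definition}

For a module $M$ and vectors $u\in M$, $v\in M^*$, the matrix coefficient $\varphi_{v,u}$ is the linear form $x\mapsto\pair{v,xu}$ on $U_q(\geh)$. These forms span the Hopf algebra $A_q(\geh)$. Its product and coproduct are
\begin{equation}\label{hopf}
\varphi_{v,u}\,\varphi_{v',u'}=\varphi_{v\ot v',\,u\ot u'},\qquad
\Delta(\varphi_{v,u})=\sum_p\varphi_{v,u_p}\ot\varphi_{v_p,u},
\end{equation}
where $\{u_p\}$ and $\{v_p\}$ are dual bases of $M$ and $M^*$.

For $sl_2$, let $V$ be the two-dimensional module with highest weight vector $u_+$, and put $u_-=fu_+$. Its matrix coefficients in the basis $(u_+,u_-)$ are denoted by $t_{11},t_{12},t_{21},t_{22}$. They generate $A_q(sl_2)$. Of their relations we shall use only $t_{11}t_{21}=q\,t_{21}t_{11}$.

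\subsection{Representations}

The Fock representation \cite{VS} of $A_q(sl_2)$ on $\F_q=\bigoplus_{m\ge0}\Q(q)\ket m$ is
\begin{gather}
\pi:\begin{pmatrix}t_{11}&t_{12}\\t_{21}&t_{22}\end{pmatrix}\mapsto
\begin{pmatrix}\mathbf a^-&\mathbf k\\-q\mathbf k&\mathbf a^+\end{pmatrix},\label{fock}\\
\mathbf k\ket m=q^m\ket m,\qquad\mathbf a^+\ket m=\ket{m+1},\qquad
\mathbf a^-\ket m=(1-q^{2m})\ket{m-1}.\nonumber
\end{gather}
Restriction to $U_i$ is a Hopf algebra map $A_q(\geh)\to A_{q_i}(sl_2)$. Composing it with \eqref{fock} gives a representation $\pi_i$ of $A_q(\geh)$ on $\F_{q_i}$. For a word $\bi=(i_1,\dots,i_l)$, the coproduct defines the representation
\[
\pi_\bi=\pi_{i_1}\ot\cdots\ot\pi_{i_l}\qquad\text{on}\qquad
\F_\bi=\F_{q_{i_1}}\ot\cdots\ot\F_{q_{i_l}} .
\]
We put $\ket A=\ket{a_1}\ot\cdots\ot\ket{a_l}$ and call $\ket0=\ket{0,\dots,0}$ the vacuum.

\section{Main theorem}\label{s:main}

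\subsection{Definitions of $\gamma^A_B$ and $\Phi^A_B$}

Let $\bi$ and $\bj$ be reduced words of $w_0$. The transition coefficients are given by $E^A_\bi=\sum_B\gamma^A_BE^B_\bj$. The normalized intertwiner is the linear map $\Phi:\F_\bj\to\F_\bi$ such that
\begin{equation}\label{int}
\pi_\bi(g)\,\Phi=\Phi\,\pi_\bj(g)\quad(g\in A_q(\geh)),\qquad\Phi\ket0=\ket0 .
\end{equation}
We write $\Phi\ket B=\sum_A\Phi^A_B\ket A$. The existence of $\Phi$ is due to Soibelman \cite{So1} and is reproved in Proposition~\ref{pr:exist}. The proof below applies to any map satisfying \eqref{int}, so it also gives uniqueness.

\begin{theorem}[{\cite[Theorem~5]{KOY}}]\label{th:main}
For all $A,B\in(\Z_{\ge0})^l$ one has $\gamma^A_B=\Phi^A_B$.
\end{theorem}

\begin{remark}
The direction of $\Phi$ is the one for which $A$ refers to $\bi$ and $B$ to $\bj$ on both sides. The general statement in \cite[Section~5.1]{KOY} is printed with the opposite arrow, but the explicit $C_2$ and $G_2$ statements there use ours. For instance, the solution of $\pi_{2121}\Phi=\Phi\pi_{1212}$ is used to expand $E^A_{2121}$ in the $E^B_{1212}$. The intertwiner in the opposite direction is described in Corollary~\ref{co:tr}.
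\end{remark}

\subsection{Proof of Theorem~\ref{th:main}}\label{ss:proof}

Let $M$ be a module and $\bi$ any word. The vector $\pi_\bi(\varphi_{v,u})\ket0$ is bilinear in $v\in M^*$ and $u\in M$. Hence there are unique operators $L^A_\bi$ on $M$, almost all zero, with
\begin{equation}\label{Ldef}
\pi_\bi(\varphi_{v,u})\ket0=\sum_A\pair{v,L^A_\bi u}\,\ket A .
\end{equation}
The coproduct in \eqref{hopf} is matrix multiplication, so
\begin{equation}\label{Lprod}
L^A_\bi=L^{a_1}_{i_1}L^{a_2}_{i_2}\cdots L^{a_l}_{i_l}.
\end{equation}
The factors are computed in Section~\ref{ss:rank1}, with the following result.

\begin{proposition}\label{pr:rank1}
On every module, $L^m_i=G^{-1}f_i^{(m)}S_i\,G$ for all $i\in I$ and $m\ge0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Substitute Proposition~\ref{pr:rank1} into \eqref{Lprod}. The inner factors $G$ cancel. Since $f_i^{(m)}=\omega(e_i^{(m)})$, moving each $S_{i_r}$ to the right by \eqref{Sconj} produces the monomial \eqref{pbw}:
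\begin{equation}\label{key}
G\,L^A_\bi\,G^{-1}=f_{i_1}^{(a_1)}S_{i_1}\cdots f_{i_l}^{(a_l)}S_{i_l}
=\omega(E^A_\bi)\,S_\bi .
\end{equation}
This is \eqref{intro:key}.

By \eqref{int} we have $\pi_\bi(\varphi_{v,u})\ket0=\Phi\,\pi_\bj(\varphi_{v,u})\ket0$. The coefficient of $\ket A$ gives $L^A_\bi=\sum_B\Phi^A_BL^B_\bj$. By \eqref{key}, this says that on every module
\begin{equation}\label{almost}
\omega(E^A_\bi)\,S_\bi S_\bj^{-1}=\sum_B\Phi^A_B\,\omega(E^B_\bj).
\end{equation}
The operator $S_\bi S_\bj^{-1}$ preserves weights, because the two words represent the same Weyl group element. For $A=0$, the part of \eqref{almost} of weight zero therefore reads $S_\bi S_\bj^{-1}=\Phi^0_0=1$.

Now fix $A$, drop this factor, and split \eqref{almost} by weight. Each part involves a finite set of indices $B$ that is independent of the module. By (U3) it is an identity in $U_q(\geh)$. Applying $\omega$, we obtain for every weight $\beta$
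\[
\sum_{B:\ \mathrm{wt}\,E^B_\bj=\beta}\Phi^A_B\,E^B_\bj=
\begin{cases}E^A_\bi&\text{if }\beta=\mathrm{wt}\,E^A_\bi,\\0&\text{otherwise.}\end{cases}
\]
The $E^B_\bj$ are linearly independent, so $\Phi^A_B=\gamma^A_B$ for all $B$.
\end{proof}

\subsection{Explicit formulae for rank 1: Proof of Proposition~\ref{pr:rank1}}\label{ss:rank1}

Decompose the module into $i$-strings. A matrix coefficient between two different strings vanishes on $U_i$, so $L^m_i$ preserves each string. So do $G$, $f_i$ and $S_i$. We may thus work on a single string $u_0,\dots,u_n$. We omit the index $i$, and in particular write $q$ for $q_i$.

By \eqref{Sstring} and \eqref{Gstring},
\[
G^{-1}f^{(m)}S\,G\,u_s=(-q)^{n-s}q^{r(n-r)}\qbin rm u_r,\qquad r=n-s+m,
\]
where the right-hand side is zero if $r>n$. Define $\tau_{rs}\in A_q(sl_2)$ by $xu_s=\sum_r\tau_{rs}(x)u_r$. In view of \eqref{Ldef}, we have to show for $0\le r,s\le n$ that
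\begin{equation}\label{goal}
\pi(\tau_{rs})\ket0=(-q)^{n-s}q^{r(n-r)}\qbin rm\ket m,\qquad m=r+s-n,
\end{equation}
where the right-hand side is zero if $m<0$. We follow the usual method of generating the $\tau_{rs}$ from the coproduct of $\tau_{r0}$; see e.g.\ \cite{Ko}.

Put $y=t_{11}$ and $z=t_{21}$, so that $yz=qzy$. We claim that
\begin{equation}\label{column}
\tau_{r0}=y^{n-r}z^r=q^{r(n-r)}z^ry^{n-r}.
\end{equation}
Realize the string in $V^{\ot n}$ with $u_0=u_+^{\ot n}$. By \eqref{hopf}, the value of $y^{n-r}z^r$ at $x$ is the coefficient of $u_+^{\ot(n-r)}\ot u_-^{\ot r}$ in $xu_0=\sum_s\tau_{s0}(x)u_s$. This tensor occurs in $u_s$ only for $s=r$. In $f^ru_0$ it arises by lowering the last $r$ factors in any order. Each pair of these factors contributes $q^{-1}$ if the left one is lowered first, and $q$ otherwise. The sum over all orders is $\sum_{\sigma\in\mathfrak S_r}q^{2\ell(\sigma)-r(r-1)/2}=[r]!$, where $\ell(\sigma)$ counts inversions. The coefficient in $u_r$ is therefore $1$, which proves \eqref{column}.

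Taking the coproduct of \eqref{column} gives
\begin{equation}\label{gen}
\sum_s\tau_{rs}\ot\tau_{s0}=q^{r(n-r)}\Delta(z)^r\Delta(y)^{n-r}.
\end{equation}
Let both sides act on $\ket0\ot1\in\F_q\ot A_q(sl_2)$, through $\pi$ on the first factor and by left multiplication on the second. According to \eqref{fock}, $\Delta(y)$ acts as $\mathbf a^-\ot y+\mathbf k\ot z$. Hence $\Delta(y)^{n-r}$ sends $\ket0\ot1$ to $\ket0\ot z^{n-r}$. Likewise $\Delta(z)$ acts as $X+Y$, where
\[
X=\mathbf a^+\ot z,\qquad Y=-q\mathbf k\ot y,\qquad YX=q^2XY .
\]
The $q$-binomial theorem states that $(X+Y)^r=\sum_mq^{m(r-m)}\qbin rmX^mY^{r-m}$. Thus \eqref{gen} becomes
\begin{align*}
\sum_s\pi(\tau_{rs})\ket0\ot\tau_{s0}
&=q^{r(n-r)}\sum_{m=0}^r(-q)^{r-m}\qbin rm\ket m\ot q^{m(r-m)}z^my^{r-m}z^{n-r}\\
&=q^{r(n-r)}\sum_{m=0}^r(-q)^{r-m}\qbin rm\ket m\ot\tau_{n-r+m,\,0}.
\end{align*}
The $\tau_{s0}$ are linearly independent, as $\tau_{s0}(f^{(p)})=\delta_{sp}$. Comparing their coefficients, with $s=n-r+m$ and hence $r-m=n-s$, we get \eqref{goal}. This completes the proof of Proposition~\ref{pr:rank1} and of Theorem~\ref{th:main}.\qed

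\begin{example}
Take $\geh=A_2$, $\bi=(1,2,1)$ and $\bj=(2,1,2)$. The monomials of weight $\alpha_1+\alpha_2$ are
\[
E_\bi^{101}=e_1e_2,\quad E_\bi^{010}=e_2e_1-qe_1e_2,\qquad
E_\bj^{101}=e_2e_1,\quad E_\bj^{010}=e_1e_2-qe_2e_1 .
\]
Let $M$ be the vector representation, with basis $u_1$, $u_2=f_1u_1$, $u_3=f_2u_2$, and let $g=\varphi_{v_3,u_3}$. Here $G$ is a scalar and $S_\bi u_3=S_\bj u_3=u_1$. Formula \eqref{intro:key} gives
\[
\pi_\bi(g)\ket0=\ket{0,1,0},\qquad\pi_\bj(g)\ket0=\ket{1,0,1}-q\ket{0,1,0}.
\]
This agrees with $\pi_\bi(g)=1\ot\mathbf a^+\ot1$ and $\pi_\bj(g)=\mathbf a^+\ot1\ot\mathbf a^+-q\,\mathbf k\ot\mathbf a^+\ot\mathbf k$.
\end{example}

\section{Discussion}\label{s:disc}

Section~\ref{s:main} took $\Phi$ as given, and used neither the irreducibility of $\pi_\bi$ nor the braid relations for the $S_i$. Conversely, suppose we quote the braid relations $S_\bi=S_\bj$ from \cite[39.4.3]{L}. Then \eqref{key}, whose proof did not involve $\Phi$, constructs the intertwiner. Soibelman's theorem can thus be dispensed with altogether.

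\begin{proposition}\label{pr:exist}
For reduced words $\bi$, $\bj$ of $w_0$, one has $\F_\bj=\pi_\bj(A_q(\geh))\ket0$, and there is an isomorphism $\Phi$ satisfying \eqref{int}.
\end{proposition}

\begin{proof}
Let $\F_{\bj,\beta}$ be the finite-dimensional span of the $\ket B$ with $\mathrm{wt}\,E^B_\bj=\beta$. Take a module $M$, a vector $u\in M_\mu$, and $v\in M^*$ vanishing on all weight spaces except $M_{w_0\mu-\beta}$. By \eqref{key}, the vector $\pi_\bj(\varphi_{v,u})\ket0$ lies in $\F_{\bj,\beta}$. Suppose a linear form $\ket B\mapsto c_B$ on $\F_{\bj,\beta}$ kills all such vectors. By \eqref{key} again, $\omega(\sum_Bc_BE^B_\bj)$ is zero on every module, so all $c_B$ vanish by (U3). These vectors therefore span $\F_{\bj,\beta}$, which proves the first assertion.

Define $\Phi\ket B=\sum_A\gamma^A_B\ket A$. This is an isomorphism fixing $\ket0$, since $\gamma$ consists of one finite invertible block for each weight and $\gamma^0_0=1$. From \eqref{key} and $S_\bi=S_\bj$ we get $L^A_\bi=\sum_B\gamma^A_BL^B_\bj$, that is, $\Phi\,\pi_\bj(g)\ket0=\pi_\bi(g)\ket0$ for all $g$. Every $\xi\in\F_\bj$ has the form $\pi_\bj(h)\ket0$, and so $\Phi\,\pi_\bj(g)\xi=\pi_\bi(gh)\ket0=\pi_\bi(g)\Phi\xi$.
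\end{proof}

The theorem is often stated in a transposed form, in which rescaled Fock vectors transform exactly like the PBW monomials; see \cite[Section~5.2]{KOY} and \cite{Sa,Ta}. This form follows from the well-known unitarity of $\pi_\bi$, whose proof we include. Put $N_\bi(A)=\prod_{r=1}^l\prod_{m=1}^{a_r}(1-q_{i_r}^{2m})$.

\begin{corollary}\label{co:tr}
The normalized intertwiner $\Phi^{-1}:\F_\bi\to\F_\bj$ satisfies
\[
\Phi^{-1}\frac{\ket A}{N_\bi(A)}=\sum_B\gamma^A_B\,\frac{\ket B}{N_\bj(B)} .
\]
\end{corollary}

\begin{proof}
Give $\F_\bi$ the bilinear form $(\ket A,\ket{A'})=\delta_{AA'}N_\bi(A)$, and similarly $\F_\bj$. The automorphism $\theta:e_i\mapsto-q_if_i$, $f_i\mapsto-q_i^{-1}e_i$, $k_i\mapsto k_i^{-1}$ of $U_q(\geh)$ reverses the coproduct and preserves each $U_i$. Hence the map $g\mapsto g^*=g\circ\theta$ on $A_q(\geh)$ reverses the product, preserves the coproduct, and commutes with restriction to $U_i$.

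On $V$, the automorphism $\theta$ is conjugation by $\left(\begin{smallmatrix}0&1\\-q&0\end{smallmatrix}\right)$, so
\[
t_{11}^*=t_{22},\qquad t_{12}^*=-q^{-1}t_{21},\qquad t_{21}^*=-q\,t_{12},\qquad t_{22}^*=t_{11}.
\]
Since $\mathbf k$ is self-adjoint and $\mathbf a^\pm$ are mutually adjoint, $\pi_i(g^*)$ is the adjoint of $\pi_i(g)$. The same then holds for $\pi_\bi$.

It follows that $(\pi_\bi(g)\ket0,\pi_\bi(h)\ket0)$ is the coefficient of $\ket0$ in $\pi_\bi(g^*h)\ket0$. This coefficient is the same for $\bi$ and $\bj$, because $L^0_\bi=L^0_\bj$. As the vacuum generates $\F_\bj$, the map $\Phi$ preserves the forms. Therefore $(\Phi^{-1}\ket A,\ket B)=(\ket A,\Phi\ket B)=N_\bi(A)\gamma^A_B$, which is the assertion.
\end{proof}

Finally, the proof in Section~\ref{ss:proof} does not require the Weyl group element to be the longest one. Any reduced word extends to a reduced word of $w_0$, so its monomials \eqref{pbw} are linearly independent. For two reduced words of an arbitrary element, the same lines show that a map $\Phi$ with \eqref{int} satisfies $E^A_\bi=\sum_B\Phi^A_BE^B_\bj$. This recovers Tanisaki's extension of the theorem for finite-dimensional $\geh$. The papers \cite{Oy,Sa,Ta} contain further results that we do not treat, namely the Kac--Moody case \cite{Oy,Ta} and the proof of \cite[Conjecture~1]{KOY} \cite{Sa,Ta}.

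\end{document}
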